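\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\large\bf A polynomial form of Mason's ultra log-concavity\\ for independent sets of matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Dowling and Zhao conjectured that the first two of Mason's inequalities hold coefficient by coefficient for the independent set polynomials of a matroid, and this was recently proved. The same statement for the third inequality, ultra log-concavity, is false. We show that it becomes true, for every matroid, after subtracting explicit multiples of the squares $(x_i-x_j)^2$ whose multipliers have nonnegative coefficients. The resulting inequality is an identity for free matroids, and it contains both the Dowling--Zhao inequality and Mason's ultra log-concavity. We extend it, with the best possible constants, to any two products of independent set polynomials that are comparable in the dominance order.

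\section{Introduction}

Let $M=(E,\mathcal I)$ be a matroid on $E=\{1,\dots,n\}$, and let $I_k$ count its independent sets of size $k$. Mason \cite{Mas72} conjectured that $I_k^2\ge C\,I_{k-1}I_{k+1}$ for $0<k<n$, with three increasingly strong constants:
\[
\text{(i) } C=1,\qquad \text{(ii) } C=1+\frac1k,\qquad \text{(iii) } C=\Bigl(1+\frac1k\Bigr)\Bigl(1+\frac1{n-k}\Bigr).
\]
Adiprasito, Huh and Katz \cite{AHK18} proved (i), and Huh, Schr\"oter and Wang \cite{HSW22} proved (ii). Statement (iii), ultra log-concavity, is a theorem of Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV} and of Br\"and\'en and Huh \cite{BH20}. It has since been extended to $\mathrm M^\natural$-concave functions \cite{Ard26} and to intersections of two matroids \cite{Sch26}.

These inequalities can be refined by keeping track of the elements. Write $x^I=\prod_{i\in I}x_i$ and
\[
f_k=f_k(M)=\sum_{I\in\mathcal I,\ |I|=k}x^I,
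\]
so that $f_k=0$ when $k$ is negative or exceeds the rank. For polynomials, $f\ge g$ means that no coefficient of $f-g$ is negative. Dowling \cite{Dow80} conjectured the polynomial version of (i), and Zhao \cite{Zha85} that of (ii). Both were settled independently by Cao, Chen, Li and Wu and by Ardila-Mantilla, Cristancho, Denham, Eur, Huh and Wang.

\begin{thm}[\cite{CCLW,Ard26}]\label{known}
For every matroid and every $k\ge1$ we have $f_k^2\ge(1+\frac1k)f_{k-1}f_{k+1}$.
\end{thm}

The first group also compared $f_l^p$ with $f_{l+1}^{p-1}f_{l-p+1}$. The second group proved that
\begin{equation}\label{ard}
a\,f_af_b\ge(b+1)f_{a-1}f_{b+1}\qquad(1\le a\le b),
\end{equation}
and did so for all $\mathrm M^\natural$-concave functions. Neither constant involves $n$, and both papers point out that the polynomial version of (iii) fails. For the uniform matroid $U_{2,4}$ and $k=1$, for instance, it would assert $3f_1^2\ge 8f_0f_2$, whereas
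\[
3f_1^2-8f_0f_2=\sum_{i<j}(x_i-x_j)^2 .
\]

Our main result says that squares of this kind are the only obstruction. Let $\Phi_k(M)=f_k(M)^2-f_{k-1}(M)f_{k+1}(M)$ be Dowling's difference, so that $\Phi_k(M)\ge0$. Let $f\wedge g$ denote the coefficientwise minimum of two polynomials.

\begin{thm}\label{main}
For every matroid $M$ on $n$ elements and $0<k<n$,
\begin{multline}\label{eq-main}
k(n-k)f_k^2-(k+1)(n-k+1)f_{k-1}f_{k+1}\\
\ge\ \sum_{i<j}(x_i-x_j)^2\,\bigl(\Phi_{k-1}(M/i\backslash j)\wedge\Phi_{k-1}(M/j\backslash i)\bigr),
\end{multline}
where $i$ and $j$ run over the elements that are not loops. The two sides coincide if every $(k+1)$-subset of $E$ is independent.
\end{thm}

Setting all $x_i=1$ in \eqref{eq-main} gives (iii). Adding $L$ loops to $M$ changes neither the $f_k$ nor the right side, so dividing by $L$ and letting $L\to\infty$ gives Theorem \ref{known}. Thus Theorem \ref{main} strengthens both results at once. For a free matroid it is the classical sum of squares identity behind Newton's inequalities; see \cite[Chapter II]{HLP}.

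The phenomenon is not confined to three consecutive indices. Write $f\succcurlyeq g$ if
\[
f-g=g_0+\sum_{i<j}(x_i-x_j)^2g_{ij}\qquad\text{for some polynomials } g_0\ge0,\ g_{ij}\ge0,
\]
and put $\tilde f_k=f_k/\binom nk$.

\begin{thm}\label{general}
Let $M$ be a matroid on $n$ elements. Then $\tilde f_a\tilde f_b\succcurlyeq\tilde f_{a-1}\tilde f_{b+1}$ for all $1\le a\le b<n$. More generally, let $\lambda$ and $\mu$ be partitions of the same integer with parts at most $n$. If $\mu$ dominates $\lambda$, then
\[
\prod_i\tilde f_{\lambda_i}\ \succcurlyeq\ \prod_i\tilde f_{\mu_i}.
\]
\end{thm}

No constant larger than $1$ can be inserted on the right, since for a free matroid both sides equal $1$ at $(1,\dots,1)$. The corresponding inequalities between values at nonnegative points follow from \cite{ALOV,BH20}; what is new is the statement about coefficients. For the free matroid, comparisons of this type were studied by Cuttler, Greene and Skandera \cite{CGS11}. The $g_{ij}$ in our proof are explicit, and adding loops recovers \eqref{ard} for matroids.

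Section \ref{s2} fixes notation and recalls the facts about Lorentzian polynomials that we use. Section \ref{s3} proves Theorem \ref{main}. Its main tool is an inequality for partitions into two independent sets, with weights on flats. Section \ref{s4} proves Theorem \ref{general} by an induction on $b-a$, and determines the equality cases of the partition inequality behind \eqref{ard}.

\section{Preliminaries}\label{s2}

We follow \cite{Oxl11} for matroid terminology, write $M(X)$ for the restriction to $X$, and abbreviate $A\cup\{i\}$ and $A\setminus\{i\}$ to $A+i$ and $A-i$.

Let $N$ be a matroid on $S$. Let $\cP_a(N)$ be the set of ordered partitions $(A,B)$ of $S$ into two independent sets with $|A|=a$, and let $p_a(N)=|\cP_a(N)|$. This is Dowling's number $\pi_{a,|S|-a}(N)$, and $p_{-1}(N)=0$. A sum over $\cP_a$ always has $(A,B)$ as its variable. We omit $N$ when it is clear.

For $X\subseteq S$ let $u(X)=|S\setminus\cl X|$. For an independent set $A$, let
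\begin{itemize}
\item $c(A)=|\cl A\setminus A|$, so that $u(A)+c(A)=|B|$ for $(A,B)\in\cP_a$;
\item $m(A)$ be the number of flats covering $\cl A$;
\item $u_2(A)$ be the number of ordered pairs $(i,j)$ of distinct elements outside $A$ for which $A+i+j$ is independent.
\end{itemize}
The flats covering $\cl A$ partition $S\setminus\cl A$, so $m(A)\le u(A)$. Define $e_a(N)=\sum_{\cP_a}u(A)$. For a nonloop $i$, the partitions $(A,B)\in\cP_a(N)$ with $i\in B\setminus\cl A$ correspond to the partitions $(A,B-i)\in\cP_a(N/i)$. Summing over the nonloops $i$ gives
\begin{equation}\label{contr}
e_a(N)=\sum_ip_a(N/i),\qquad \sum_{\cP_a(N)}u_2(A)=\sum_ie_a(N/i).
\end{equation}
Exchanging the two parts then shows that
\begin{equation}\label{sym}
p_a=p_{|S|-a},\qquad e_a=e_{|S|-1-a}.
\end{equation}

The next observation goes back to Dowling \cite{Dow80}. It holds because $x^Ix^J=x^S(x^T)^2$ exactly when $I\cap J=T$ and $(I\setminus T,J\setminus T)$ is a partition of $S$.

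\begin{lem}\label{dowling}
Let $S,T\subseteq E$ be disjoint with $|S|+2|T|=a+b$. The coefficient of $x^S(x^T)^2$ in $f_af_b$ is $p_{a-|T|}(M(S\cup T)/T)$ if $T$ is independent and $|T|\le a$, and it is zero otherwise.
\end{lem}

We use Lorentzian polynomials only through the following results, and we count the zero polynomial as Lorentzian. Let $\D_v=\sum_iv_i\partial_i$.

\begin{thm}[{\cite[Sections 2 and 3.2]{BH20}}]\label{lor}\leavevmode
\begin{enumerate}
\item[(1)] The basis generating polynomial of a matroid is Lorentzian. Hence, by truncation, so is every $f_k(M)$.
\item[(2)] A product of Lorentzian polynomials is Lorentzian.
\item[(3)] If $F$ is Lorentzian and $v$ has nonnegative entries, then $\D_vF$ is Lorentzian.
\item[(4)] The Hessian of a nonzero Lorentzian quadratic has nonnegative entries and exactly one positive eigenvalue.
\end{enumerate}
\end{thm}

\begin{lem}\label{hodge}
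Let $H$ be the Hessian of a Lorentzian quadratic and let $v$ have positive entries. If $w^{\top}Hv=0$, then $w^{\top}Hw\le0$, with equality only if $Hw=0$.
\end{lem}

\begin{proof}
We may assume $H\ne0$, so that $v^{\top}Hv>0$. By Theorem \ref{lor}(4), $H$ is negative semidefinite on the hyperplane $\{w:w^{\top}Hv=0\}$. A vector $w$ of this hyperplane with $w^{\top}Hw=0$ is $H$-orthogonal to the hyperplane and to $v$, hence to every vector.
\end{proof}

\section{Proof of the polynomial ultra log-concavity}\label{s3}

The proofs of Theorem \ref{known} multiply two Lorentzian polynomials in separate variables, and \cite{CCLW} extracts the numbers $p_a$ with the operator $\prod_i(\partial_{x_i}+\partial_{y_i})$. We use the same operator, but we carry along two more polynomials, which need not be Lorentzian.

Let $F$ be a Lorentzian quadratic, $F_1$ a real linear form and $F_2$ a real number. Call $(F,F_1,F_2)$ \emph{controlled} if some real vector $w$ satisfies
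\[
F_1=\D_wF\qquad\text{and}\qquad F_2\le\D_w^2F.
\]
Differential operators act on triples entry by entry. The following lemma is a variant of the local-to-global argument of Oppenheim \cite{Opp18}, which also underlies \cite{ALOV,BH20} and the combinatorial atlas \cite{CP22}.

\begin{lem}\label{control}
Let $F$ be Lorentzian of degree $\nu\ge2$, and let $F_1,F_2$ be real forms of degrees $\nu-1$ and $\nu-2$. Suppose that $\partial^\gamma(F,F_1,F_2)$ is controlled for every multi-index $\gamma$ with $|\gamma|=\nu-2$. Then $\D_{v_1}\cdots\D_{v_{\nu-2}}(F,F_1,F_2)$ is controlled for all vectors $v_1,\dots,v_{\nu-2}$ with positive entries.
\end{lem}

\begin{proof}
First let $\nu=3$, and let $v$ be the given positive vector, with coordinates $v_i$. Let $H_i$ be the Hessian of $\partial_iF$, let $g^{(i)}$ be the gradient of $\partial_iF_1$, and put $H=\sum v_iH_i$ and $g=\sum v_ig^{(i)}$. By hypothesis there are vectors $w^{(i)}$ with
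\[
g^{(i)}=H_iw^{(i)},\qquad \partial_iF_2\le (w^{(i)})^{\top}H_iw^{(i)}.
\]
Since partial derivatives commute, $v^{\top}H_iy=(Hy)_i$ for every vector $y$, and $v^{\top}g^{(i)}=g_i$.

Suppose that $Hy=0$. Then $v^{\top}H_iy=0$ for every $i$, and $\sum v_i\,y^{\top}H_iy=0$. Lemma \ref{hodge} forces $H_iy=0$ for every $i$, and therefore $y^{\top}g=0$. As $H$ is symmetric, it follows that $g=Hw$ for some $w$. This says that $\D_vF_1=\D_w\D_vF$.

Now $v^{\top}H_i(w^{(i)}-w)=(g-Hw)_i=0$. Applying Lemma \ref{hodge} to $w^{(i)}-w$ gives
\[
\partial_iF_2\le (w^{(i)})^{\top}H_iw^{(i)}\le 2w^{\top}g^{(i)}-w^{\top}H_iw .
\]
Multiplying by $v_i$ and summing, we get $\D_vF_2\le 2w^{\top}g-w^{\top}Hw=\D_w^2\D_vF$, as required.

For general $\nu$, we show by induction on $s$ that $\D_{v_1}\cdots\D_{v_s}\partial^\gamma(F,F_1,F_2)$ is controlled whenever $|\gamma|=\nu-2-s$. The case $s=0$ is the hypothesis. The inductive step is the cubic case applied to $\D_{v_1}\cdots\D_{v_{s-1}}\partial^\gamma(F,F_1,F_2)$, whose first entry is Lorentzian by Theorem \ref{lor}(3).
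\end{proof}

Let $\phi$ be a real function on the flats of rank $\alpha$ of a matroid $N$, where $1\le\alpha<r(N)$. For an independent $\alpha$-set $A$ we write $\phi(A)$ for $\phi(\cl A)$. If $A$ is an independent $(\alpha-1)$-set, then $m=m(A)\ge2$. Letting $G_1,\dots,G_m$ be the flats covering $\cl A$, we define
\[
\phi^\flat(A)=\frac1{m-1}\Bigl(\sum_{s=1}^m\phi(G_s)\Bigr)^2-\sum_{s=1}^m\phi(G_s)^2 .
\]

\begin{prop}\label{weighted}
Let $N$ be a matroid on $S$ with $|S|=\alpha+\beta$ and $1\le\alpha\le\beta<r(N)$. Let $\phi$ and $\chi$ be real functions on the flats of ranks $\alpha$ and $\beta$, respectively, and put
\[
X=\sum_{\cP_{\alpha-1}}\phi^\flat(A),\qquad Y=\sum_{\cP_{\beta-1}}\chi^\flat(A),\qquad Z=\sum_{\cP_\alpha}\phi(A)\chi(B).
\]
If $X,Y\ge0$, then $Z^2\ge XY$.
\end{prop}

This inequality is in the spirit of the Poincar\'e inequality of Chen and Liu for Hadamard products \cite[Theorem 1.14]{CL26}. A different inequality with weights on flats was used by Dong, Liu and Mao \cite{DLM26} for Whitney numbers. Neither result is needed here.

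\begin{proof}
In variables $(x_i)_{i\in S}$, with sums over independent sets, let
\[
P=\sum_{|A|=\alpha+1}x^A,\qquad P_1=\sum_{|A|=\alpha}\phi(A)x^A,\qquad P_2=\sum_{|A|=\alpha-1}\phi^\flat(A)x^A .
\]
We claim that for every $\gamma$ with $|\gamma|\ge\alpha-1$ there is a vector $w$ such that
\begin{equation}\label{local}
\partial^\gamma P_1=\D_w\partial^\gamma P,\qquad \partial^\gamma P_2=\D_w^2\partial^\gamma P .
\end{equation}
We can take $w=0$ unless $\gamma$ is the indicator vector of an independent set $A$ of size $\alpha$ or $\alpha-1$. If $|A|=\alpha$, then $\partial^\gamma P$ is a nonzero linear form, $\partial^\gamma P_1$ is a constant and $\partial^\gamma P_2=0$, so $w$ exists. If $|A|=\alpha-1$, let $L_s=\sum_{i\in G_s\setminus\cl A}x_i$. Then
\[
\partial^\gamma P=\sum_{s<s'}L_sL_{s'},\qquad \partial^\gamma P_1=\sum_s\phi(G_s)L_s .
\]
Put $\Sigma=\frac1{m-1}\sum_s\phi(G_s)$ and choose $w$ with $L_s(w)=\Sigma-\phi(G_s)$ for all $s$. These $m$ values add up to $\Sigma$. Hence $\D_w\partial^\gamma P=\sum_s\phi(G_s)L_s$ and $\D_w^2\partial^\gamma P=\sum_s\phi(G_s)(\Sigma-\phi(G_s))=\phi^\flat(A)$. This proves the claim.

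Define $Q,Q_1,Q_2$ in the same way from $\beta$ and $\chi$, in new variables $(y_i)_{i\in S}$. For real numbers $\xi,\eta$ put
\[
F=PQ,\qquad F_1=\xi P_1Q+\eta PQ_1,\qquad F_2=\xi^2P_2Q+2\xi\eta P_1Q_1+\eta^2PQ_2 .
\]
By Theorem \ref{lor}, $F$ is Lorentzian of degree $|S|+2$. Consider $\partial_x^\gamma\partial_y^{\gamma'}(F,F_1,F_2)$ with $|\gamma|+|\gamma'|=|S|$. It vanishes if $|\gamma|>\alpha+1$ or $|\gamma'|>\beta+1$. Otherwise $|\gamma|\ge\alpha-1$ and $|\gamma'|\ge\beta-1$, so \eqref{local} supplies vectors $w$ for $P$ and $w'$ for $Q$. The vector $(\xi w,\eta w')$ then shows that the triple is controlled.

Let $\mathbf 1$ be the all-ones vector in the $2|S|$ variables, and let
\[
\mathbf S_\varepsilon=\prod_{i\in S}\bigl(\partial_{x_i}+\partial_{y_i}+\varepsilon\D_{\mathbf 1}\bigr).
\]
Fix $\varepsilon>0$. By Lemma \ref{control}, $\mathbf S_\varepsilon(F,F_1,F_2)$ is controlled for all $\xi,\eta$. Since $F_1$ is linear in $(\xi,\eta)$, we can choose $(\xi,\eta)\ne(0,0)$ so that the linear form $\mathbf S_\varepsilon F_1$ vanishes at $\mathbf 1$. If $H$ is the Hessian of $\mathbf S_\varepsilon F$ and $w$ is a controlling vector, then $w^{\top}H\mathbf 1=0$. Lemma \ref{hodge} gives $\mathbf S_\varepsilon F_2\le w^{\top}Hw\le0$.

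Thus $\mathbf S_\varepsilon F_2$, as a quadratic form in $(\xi,\eta)$, is not positive definite. Letting $\varepsilon\to0$, the same holds for $\mathbf S_0F_2=X\xi^2+2Z\xi\eta+Y\eta^2$, and the result follows.
\end{proof}

We need three choices of weights.

\begin{lem}\label{weights}
Let $A$ be independent with $|A|\le r(N)-2$, and write $m=m(A)$. Let $z,y,d$ be real.
\begin{enumerate}
\item[(a)] If $\phi=1$, then $\phi^\flat(A)=\frac m{m-1}$. Moreover, $z^2\frac m{m-1}\ge(z+1)^2-u(A)$.
\item[(b)] If $\phi(G)=y+d\,u(G)$, then $\phi^\flat(A)=y^2\frac m{m-1}+2yd\,u(A)+d^2u_2(A)$.
\item[(c)] If $\phi(G)=\sqrt{u(G)/(u(G)+1)}$, then $\phi^\flat(A)\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
The first part of (a) is immediate. The second follows from $m\le u(A)$ and the identity $z^2\frac m{m-1}+m-(z+1)^2=\frac{(z-m+1)^2}{m-1}$.

For (b), let $k_s=|G_s\setminus\cl A|$. Then $u(G_s)=u(A)-k_s$, $\sum k_s=u(A)$ and $u_2(A)=u(A)^2-\sum k_s^2$. The formula follows by expanding.

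For (c), note that $u(G_s)\ge m-1$. So $\phi(G_s)=\rho+\varepsilon_s$, where $\rho=\sqrt{1-1/m}$ and $0\le\varepsilon_s\le1-\rho\le1/m$. Therefore
\[
(m-1)\phi^\flat(A)=m-1+\Bigl(\sum_s\varepsilon_s\Bigr)^2+\sum_s\varepsilon_s\bigl(2\rho-(m-1)\varepsilon_s\bigr)\ge m-1,
\]
because $(m-1)\varepsilon_s\le1\le2\rho$.
\end{proof}

For $0\le a\le r(N)-2$ put $\hat p_a=\sum_{\cP_a}\frac{m(A)}{m(A)-1}$. Lemma \ref{weights}(a) gives
\begin{equation}\label{hat}
z^2\hat p_a\ge(z+1)^2p_a-e_a\qquad(z\in\R).
\end{equation}
We can now sharpen Zhao's inequality $p_\alpha\ge(1+\frac1\alpha)p_{\alpha-1}$ in two ways.

\begin{thm}\label{center}
Let $N$ be a matroid on $2\alpha$ elements, where $\alpha\ge0$. Then
\begin{gather}
z^2p_\alpha+e_{\alpha-1}\ge(z+1)^2p_{\alpha-1}\qquad(z\in\R),\label{c1}\\
p_\alpha-p_{\alpha-1}\ge\sum_{\cP_\alpha}\frac1{u(A)+1}.\label{c2}
\end{gather}
\end{thm}

\begin{proof}
Both inequalities are trivial if $p_{\alpha-1}=0$. Otherwise $1\le\alpha<r(N)$, and Proposition \ref{weighted} applies with $\beta=\alpha$. Taking $\phi=\chi=1$ gives $p_\alpha\ge\hat p_{\alpha-1}$, and \eqref{c1} follows from \eqref{hat}. Taking $\phi=\chi$ as in Lemma \ref{weights}(c) gives
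\[
p_{\alpha-1}\le X\le Z\le\sum_{\cP_\alpha}\frac{\phi(A)^2+\phi(B)^2}2=\sum_{\cP_\alpha}\frac{u(A)}{u(A)+1},
\]
which is \eqref{c2}.
\end{proof}

We turn to the coefficients of the polynomials, and allow two different indices for use in Section \ref{s4}. Fix $1\le a\le b<n$, and put $d=b-a$ and
\[
\Delta=a(n-b)f_af_b-(b+1)(n-a+1)f_{a-1}f_{b+1}.
\]
This is a positive multiple of $\tilde f_a\tilde f_b-\tilde f_{a-1}\tilde f_{b+1}$. Its monomials have the form $x^S(x^T)^2$, where $S$ and $T$ are disjoint and $|S|+2|T|=a+b$. For such a pair $(S,T)$ let
\[
t=|T|,\qquad l=n-|S|-|T|,\qquad\alpha=a-t,\qquad\beta=b-t .
\]
Call the pair \emph{relevant} if $T$ is independent and $t\le a$. In that case let $N=M(S\cup T)/T$, and define
\begin{equation}\label{dtk}
\delta=p_\alpha-p_{\alpha-1},\qquad\theta=\alpha p_\alpha-(\beta+1)p_{\alpha-1},\qquad\kappa=\alpha^2p_\alpha-(\beta+1)^2p_{\alpha-1}.
\end{equation}
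For all other pairs let $\delta=\theta=\kappa=0$. Since $n-b=l+\alpha$ and $n-a=l+\beta$, Lemma \ref{dowling} shows that the coefficient of $x^S(x^T)^2$ in $\Delta$ is
\begin{equation}\label{coef}
(t+\alpha)(l+\alpha)p_\alpha-(t+\beta+1)(l+\beta+1)p_{\alpha-1}=tl\,\delta+(t+l)\theta+\kappa .
\end{equation}
We will see that only $\kappa$ can be negative. It is paid for by the terms $tl\,\delta$ and $(t+l)\theta$ of this and neighbouring monomials.

Let $h(S,T)$ be a nonnegative function on the pairs with $t,l\ge1$ that vanishes on irrelevant pairs. Define
\begin{equation}\label{gij}
g_{ij}=\sum_{R,T}\min\{h(R,T+i),\,h(R,T+j)\}\;x^R(x^T)^2\ \ge0,
\end{equation}
where $R,T$ run over the disjoint subsets of $E-i-j$ with $|R|+2|T|=a+b-2$.

\begin{lem}\label{book}
The coefficient of $x^S(x^T)^2$ in $\Delta-\sum_{i<j}(x_i-x_j)^2g_{ij}$ is at least
\begin{equation}\label{rest}
tl\,\bigl(\delta-h(S,T)\bigr)+(t+l)\theta+\kappa+\Gamma,
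\end{equation}
where the first term is read as zero if $tl=0$, and
\[
\Gamma=\sum_{i,j\in S,\ i\ne j}\min\{h(S-i-j,T+i),\,h(S-i-j,T+j)\}
\]
is a sum over ordered pairs.
\end{lem}

\begin{proof}
The term $x_i^2g_{ij}$ contributes only when $i\in T$ and $j\notin S\cup T$. There are $tl$ such ordered pairs $(i,j)$, and each contributes at most $h(S,T)$. The terms $-2x_ix_jg_{ij}$ contribute $-\Gamma$ in total. Now use \eqref{coef}.
\end{proof}

The matroids attached to the two pairs in a term of $\Gamma$ are $N/i\backslash j$ and $N/j\backslash i$. To bound the minimum from below, we exhibit partitions common to both.

\begin{lem}\label{common}
Let $(A,B)\in\cP_{\alpha-1}(N)$, let $i,j\in B\setminus\cl A$ be distinct, and let $K$ be $N/i\backslash j$ or $N/j\backslash i$. Then $(A,B-i-j)\in\cP_{\alpha-1}(K)$. Moreover, $c_K(A)\ge c_N(A)$ and $u_K(A)\le u_N(A)-2$.
\end{lem}

\begin{proof}
Say $K=N/i\backslash j$. Both $A+i$ and $B-j$ are independent in $N$, which gives the first claim. The set $\cl_NA$ avoids $i$ and $j$, so it lies in $\cl_KA$. This gives the other two.
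\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a=b=k$, so that $\alpha=\beta$. We have $u(A)\le\alpha$ on $\cP_\alpha$, so \eqref{c2} gives $\delta\ge p_\alpha/(\alpha+1)\ge0$ and $\theta=(\alpha+1)\delta-p_\alpha\ge0$. Take $h=\delta$. By Lemma \ref{dowling}, $g_{ij}$ is zero if $i$ or $j$ is a loop, and otherwise
\[
g_{ij}=\Phi_{k-1}(M/i\backslash j)\wedge\Phi_{k-1}(M/j\backslash i).
\]
By Lemma \ref{book} it suffices to show that $\kappa+\Gamma\ge0$. This is clear for irrelevant pairs and for $\alpha=0$, since then $\kappa=0$.

Let the pair be relevant with $\alpha\ge1$. Apply \eqref{c2} to $N/i\backslash j$ and to $N/j\backslash i$, and keep only the partitions provided by Lemma \ref{common}. The term of $\Gamma$ indexed by $(i,j)$ is then at least the sum of $1/(u(A)-1)$ over those $(A,B)\in\cP_{\alpha-1}(N)$ with $i,j\notin\cl A$. Each $(A,B)\in\cP_{\alpha-1}(N)$ has $u(A)\ge|B|-|A|=2$ and occurs for $u(A)(u(A)-1)$ ordered pairs. Hence
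\[
\Gamma\ge\sum_{\cP_{\alpha-1}}u(A)=e_{\alpha-1}\ge-\kappa,
\]
where the last step is \eqref{c1} with $z=\alpha$.

Finally, suppose that all $(k+1)$-subsets are independent. Then $\theta=0$, and $\delta$ is the Catalan number $\frac1{\alpha+1}\binom{2\alpha}\alpha$. So the two entries of every minimum in \eqref{gij} agree, and \eqref{rest} is the exact coefficient. It vanishes because $\Gamma=\alpha\binom{2\alpha}\alpha=-\kappa$.
\end{proof}

\section{Further generalization}\label{s4}

For sequences of positive numbers, inequalities between distant terms follow by multiplying those between consecutive terms and cancelling. Cancellation is not available for coefficientwise statements, so Theorem \ref{general} needs a version of Theorem \ref{center} for unequal parts. We define $\theta$ as in \eqref{dtk} for any matroid on $\alpha+\beta$ elements.

\begin{thm}\label{offcenter}
Let $N$ be a matroid on $\alpha+\beta$ elements, where $0\le\alpha\le\beta$, and let $d=\beta-\alpha$. Then
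\begin{equation}\label{o1}
\alpha\,\theta\ge(d+1)\sum_{\cP_{\alpha-1}}c(A)
\end{equation}
and
\begin{equation}\label{o2}
(\beta+1)\,\theta\ge(d+1)\sum_{\cP_{\alpha}}c(A).
\end{equation}
\end{thm}

The inequality $\theta\ge0$ is equivalent to \eqref{ard}; see \cite{Ard26}. It is the right-hand sides that make the sum of squares possible. We first extend \eqref{c1}.

\begin{lem}\label{induct}
Let $N$ be a matroid on $\alpha+\beta$ elements, where $\alpha\ge1$ and $d=\beta-\alpha\ge-1$. Then
\begin{equation}\label{L}
z^2p_\alpha+(d+1)e_{\alpha-1}\ge(z+d+1)^2p_{\alpha-1}\qquad(z\in\R).
\end{equation}
If moreover $d\ge1$ and $r(N)>\beta$, then
\begin{equation}\label{Lhat}
z^2\hat p_{\beta-1}+d\,e_\alpha\ge(z+d)^2p_\alpha\qquad(z\in\R).
\end{equation}
\end{lem}

\begin{proof}
We use induction on $d$, for all matroids at once. For $d=-1$, \eqref{L} is an equality by \eqref{sym}. For $d=0$ it is \eqref{c1}. Let $d\ge1$.

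Suppose that $r(N)>\beta$. By \eqref{hat} and \eqref{sym}, $z^2\hat p_{\beta-1}\ge(z+1)^2p_{\alpha+1}-e_\alpha$. The induction hypothesis for the sizes $(\alpha+1,\beta-1)$, with $z+1$ in place of $z$, reads
\[
(z+1)^2p_{\alpha+1}+(d-1)e_\alpha\ge(z+d)^2p_\alpha .
\]
Together these give \eqref{Lhat}.

To prove \eqref{L} we may assume that $p_{\alpha-1}>0$. Then $N$ has no loops, $r(N)>\beta$ and $e_{\alpha-1}>0$. Put $q=\sum_ie_{\alpha-1}(N/i)$. Apply the induction hypothesis to each $N/i$ with the sizes $(\alpha,\beta-1)$, and sum over $i$. By \eqref{contr},
\begin{equation}\label{Lcontr}
z^2e_\alpha+d\,q\ge(z+d)^2e_{\alpha-1}.
\end{equation}
Now use Proposition \ref{weighted} with $\phi=1$ and $\chi(G)=z^2+d\,u(G)$. By \eqref{contr}, \eqref{sym} and Lemma \ref{weights},
\[
X=\hat p_{\alpha-1},\qquad Z=z^2p_\alpha+d\,e_{\alpha-1}>0,\qquad Y=z^4\hat p_{\beta-1}+2z^2d\,e_\alpha+d^2q .
\]
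From \eqref{Lhat} and \eqref{Lcontr} we obtain
\[
Y=z^2\bigl(z^2\hat p_{\beta-1}+d\,e_\alpha\bigr)+d\bigl(z^2e_\alpha+d\,q\bigr)\ge(z+d)^2Z .
\]
Hence $Z^2\ge XY\ge(z+d)^2XZ$. Dividing by $Z$ and using \eqref{hat} gives
\[
Z\ge(z+d)^2\hat p_{\alpha-1}\ge(z+d+1)^2p_{\alpha-1}-e_{\alpha-1},
\]
which is \eqref{L}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{offcenter}]
Inequality \eqref{o1} is trivial for $\alpha=0$. For $\alpha\ge1$ it is \eqref{L} with $z=\alpha$, because $e_{\alpha-1}=(\beta+1)p_{\alpha-1}-\sum_{\cP_{\alpha-1}}c(A)$.

If $p_{\alpha-1}=0$, then $\theta=\alpha p_\alpha$. For $(A,B)\in\cP_\alpha$ the set $B\cap\cl A$ is independent, so $c(A)\le\alpha$. As $d\le\beta$, \eqref{o2} follows.

Assume now that $p_{\alpha-1}>0$. Then $r(N)>\beta$, and $p_\alpha>0$ by the exchange property. Let $\bar u=e_\alpha/p_\alpha$ be the average of $u(A)$ over $\cP_\alpha$, so that $d<r(N)-\alpha\le\bar u\le\beta$. We claim that
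\begin{equation}\label{R}
p_{\alpha-1}\le\frac{\bar u-d}{\bar u+1}\,p_\alpha .
\end{equation}
By concavity, $\sum_{\cP_\alpha}\frac{u(A)}{u(A)+1}\le\frac{\bar u}{\bar u+1}p_\alpha$. For $d=0$ the claim therefore follows from \eqref{c2}. For $d\ge1$, putting $z=\bar u-d$ in \eqref{Lhat} gives $\hat p_{\beta-1}\ge\frac{\bar u}{\bar u-d}p_\alpha$. Apply Proposition \ref{weighted} with $\phi$ as in Lemma \ref{weights}(c) and $\chi=1$. With the Cauchy--Schwarz inequality, this yields
\[
p_{\alpha-1}\cdot\frac{\bar u}{\bar u-d}\,p_\alpha\le XY\le\Bigl(\sum_{\cP_\alpha}\phi(A)\Bigr)^2\le\frac{\bar u}{\bar u+1}\,p_\alpha^2 .
\]
This proves \eqref{R}. Substituting it into the definition of $\theta$, we find
\[
\theta\ge(d+1)\,\frac{\beta-\bar u}{\bar u+1}\,p_\alpha\ge\frac{d+1}{\beta+1}\sum_{\cP_\alpha}c(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We keep the notation of Lemma \ref{book}. By \eqref{o2} and \eqref{dtk}, every pair has $\theta\ge0$, and every relevant pair has
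\begin{equation}\label{dt}
(\beta+1)\delta=(d+1)p_\alpha+\theta\ge(d+1)p_\alpha .
\end{equation}
We may therefore take
\[
h(S,T)=\delta+\frac12\Bigl(\frac1t+\frac1l\Bigr)\theta .
\]
Then \eqref{rest} is at least $\frac{t+l}2\theta+\kappa+\Gamma$, and we must show that this is nonnegative. As before, we may assume that $(S,T)$ is relevant and $\alpha\ge1$. Below, $u$ and $c$ stand for $u_N(A)$ and $c_N(A)$, where $(A,B)\in\cP_{\alpha-1}(N)$. Thus $u+c=\beta+1$ and $u\ge|B|-|A|\ge2$.

Since $\kappa=\alpha\theta-(d+1)(\beta+1)p_{\alpha-1}$ and $\beta\theta\ge\alpha\theta$, inequality \eqref{o1} gives
\begin{equation}\label{loss}
\frac{t+l}2\,\theta+\kappa\ge\frac{d+1}\beta\sum_{\cP_{\alpha-1}}\Bigl(\frac{t+l}2\,c-\beta u\Bigr).
\end{equation}

Let $i,j\in S$ be distinct, with $i$ not a loop of $N$. The pair $(S-i-j,T+i)$ has parameters $t+1$, $l+1$, $\alpha-1$, $\beta-1$ and matroid $K=N/i\backslash j$. Put $\sigma=\frac1{t+1}+\frac1{l+1}$. Applying \eqref{dt} and \eqref{o2} to $K$, we get
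\[
h(S-i-j,T+i)\ge\frac{d+1}\beta\sum_{\cP_{\alpha-1}(K)}\Bigl(1+\frac\sigma2\,c_K(A)\Bigr).
\]
All the summands are nonnegative, so we may keep only the partitions provided by Lemma \ref{common}. The resulting bound is symmetric in $i$ and $j$, and summing over ordered pairs gives
\begin{equation}\label{gain}
\Gamma\ge\frac{d+1}\beta\sum_{\cP_{\alpha-1}}u(u-1)\Bigl(1+\frac\sigma2\,c\Bigr).
\end{equation}
Add \eqref{loss} and \eqref{gain}, and use $u(u-1)-\beta u=-uc$. The result is
\[
\frac{t+l}2\,\theta+\kappa+\Gamma\ge\frac{d+1}{2\beta}\sum_{\cP_{\alpha-1}}c\left[\Bigl(t+\frac{u(u-1)}{t+1}-u\Bigr)+\Bigl(l+\frac{u(u-1)}{l+1}-u\Bigr)\right].
\]
For integers $t\ge0$ and $u\ge2$ we have
\[
(t+1)(t-u)+u(u-1)=(t+1-u)^2+t(u-1)-1\ge0,
\]
and likewise with $l$ in place of $t$. So both parentheses are nonnegative, and we conclude that
\begin{equation}\label{explicit}
\Delta\ge\sum_{i<j}(x_i-x_j)^2g_{ij}.
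\end{equation}
This proves the first assertion.

For the second, pad $\lambda$ and $\mu$ with zeros, noting that $\tilde f_0=1$. If $\mu$ dominates $\lambda$, then $\lambda$ is reached from $\mu$ by a sequence of steps, each replacing two parts $a-1,\,b+1$ by $a,\,b$, where $1\le a\le b<n$. The relation $\succcurlyeq$ is transitive, and it is preserved by multiplication by a polynomial with nonnegative coefficients. The second assertion follows.
\end{proof}

The polynomials $g_{ij}$ in \eqref{explicit} vanish when $i$ or $j$ is a loop, and their coefficients stay bounded when loops are added to $M$. Adding $L$ loops, dividing by $L$ and letting $L\to\infty$ therefore recovers \eqref{ard}.

Theorem \ref{general} also has a purely enumerative consequence. Let $I_{a,b}^{(s)}$ be the number of pairs $(I,J)$ of independent sets with $|I|=a$, $|J|=b$ and $|I\cap J|\ge s$. The case $s=0$, $a=b$ of the following corollary is Mason's (iii).

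\begin{cor}
For $1\le a\le b<n$ and every $s\ge0$,
\[
\frac{I^{(s)}_{a,b}}{\binom na\binom nb}\ge\frac{I^{(s)}_{a-1,b+1}}{\binom n{a-1}\binom n{b+1}} .
\]
\end{cor}

\begin{proof}
In \eqref{explicit}, sum the coefficients of the monomials $x^S(x^T)^2$ with $|T|\ge s$. The polynomial $g_{ij}$ involves neither $x_i$ nor $x_j$. Hence each product $(x_i-x_j)^2x^R(x^T)^2$ on the right contributes $2$ if $|T|=s-1$, and $0$ otherwise.
\end{proof}

Next we identify the coefficients at which Theorem \ref{known} and \eqref{ard} are tight.

\begin{cor}
Let $N$ be a matroid on $\alpha+\beta$ elements, where $1\le\alpha\le\beta$. Then $\alpha p_\alpha=(\beta+1)p_{\alpha-1}$ if and only if $p_\alpha=0$ or every $(\beta+1)$-subset is independent.
\end{cor}

\begin{proof}
Each of the two conditions gives equality: the first because $\theta\ge0$, and the second because $p_\alpha$ and $p_{\alpha-1}$ are then binomial coefficients.

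Conversely, let $\theta=0$ and $p_\alpha>0$. By \eqref{o1}, $c(A)=0$ throughout $\cP_{\alpha-1}$. Then \eqref{sym} gives
\[
\sum_{\cP_\alpha}u(B)=e_{\alpha-1}=(\beta+1)p_{\alpha-1}=\alpha p_\alpha,
\]
so $c(B)=0$ throughout $\cP_\alpha$. Thus the first parts of the partitions in $\cP_{\alpha-1}\cup\cP_\alpha$ form a nonempty union of components of the inclusion graph on $(\alpha-1)$-subsets and $\alpha$-subsets. That graph is connected, so the complement of every $(\alpha-1)$-subset is independent.
\end{proof}

Two questions are left open. First, we do not know whether the simpler choice $h=\delta$, used in Theorem \ref{main}, also works when $a<b$. Second, our results concern matroids, while \eqref{ard} holds for $\mathrm M^\natural$-concave functions. That class is closed under rescaling the variables, so an extension would have to allow the squares $(\xi x_i-\eta x_j)^2$. We have not proved such an extension.

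\end{document}
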